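\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathop{\mathbb E}\nolimits}
\newcommand{\pE}{\mathop{\widetilde{\mathbb E}}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title{Hard constraints in SOS lower bounds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari, O'Donnell and Schramm showed that Sum-of-Squares (SOS) lower bounds for random CSPs survive when the Hamming weight of the assignment and the value of the objective are imposed as exact identities. We give a short, self-contained proof of both of their main theorems, with the same degree bounds. No earlier SOS lower bound is used. Positivity follows from one lemma, which says that conditioning on a suitable set of variables lowers degree, and the exact objective value comes from a compactness argument. The proof applies to ordinary random instances at every density, where the original needed either a batched sampling model or $o(n^{3/2})$ constraints.
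\end{abstract}

\section{Introduction}

Suppose we are handed a random 3AND instance with $n$ variables and $1000n$ constraints, along with a claim: some assignment makes exactly half of the variables true and satisfies exactly $24\%$ of the constraints. The claim is very likely false, since no assignment gets much above $\frac18$. Can low-degree SOS disprove it?

The standard lower bounds \cite{Gri01,Sch08,BCK15,KMOW17} do not answer this. They control global quantities only in pseudoexpectation, whereas a refutation may multiply each of the two claimed equations by other polynomials. Kothari, O'Donnell and Schramm \cite{KOS19} were the first to handle such hard constraints, by deriving them from local ones. We keep their plan and replace the arguments that carry it out.

\paragraph{Hamming weight constraints.}
In \cite{KOS19} the weight is enforced by adding unary constraints on $O(\sqrt n)$ variables and a matching of disequalities on the rest. The added constraints are less uniform than the original ones. The authors must therefore go back through the long positivity proof of Kothari, Mori, O'Donnell and Witmer \cite{KMOW17} to check that it tolerates mixed levels of uniformity, and then analyze the expansion of a graph with three kinds of constraints.

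We substitute the constants and the matching into the instance, so the weight identity holds automatically. The price is that a constraint may now contain constants and repeated variables. For such systems we prove positivity from scratch, in about a page. The pseudodistribution is a single formula: multiply the densities of all the constraints, expand, and truncate. One minimization then provides everything that local Gram--Schmidt needs.

\paragraph{Exact objective constraints.}
To fix the objective, \cite{KOS19} groups the constraints $r$ at a time. Each group needs a $(t-1)$-wise uniform distribution on $r\times k$ matrices under which the number of satisfying rows never varies. Their construction assembles the matrix from several types of rows, repairs each column using an anticoncentration theorem, and solves for the integer multiplicities of the row types.

We show only that the distribution exists. If it did not, a low-degree polynomial would separate the admissible matrices from the uniform distribution. Letting $r\to\infty$ would produce a nonzero, nonnegative polynomial with Gaussian mean zero, which is absurd.

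\paragraph{Earlier work and borrowed ideas.}
The matching, the fixed variables and the grouping are all from \cite{KOS19}. Local distributions on closures go back to \cite{BGMT12}, and local Gram--Schmidt to \cite{BCK15}. Both are developed in \cite{KMOW17}, and our expansion condition is a form of the Plausibility Assumption used there. Thus the statement of Theorem~\ref{thm:psd} is essentially known, and what we offer is its proof. Chan, Ng and Peng \cite{CNP24} gave an earlier simplification of the SDP construction of \cite{KMOW17}, and Chan, d'Orsi and Xu \cite{CDX26} extended the lower bound to $t$-wise independent CSPs. To our knowledge neither work reproves the theorems on global identities.

Truncating a planted density is the idea behind pseudo-calibration \cite{BHK16}, which is applied to random CSPs in \cite{BR19}. Closing a set by minimizing a count of vertices minus constraints is familiar from Hrushovski's constructions \cite{Hru93}. Separating polynomials are a standard way to find distributions with limited independence \cite{AH11}, and \cite{KOS19} uses them, together with symmetrization, for one column of the matrix. We apply them to the whole matrix at once.

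\subsection{Statement of main theorems}

Variables take values in $\{\pm1\}$, so a Hamming weight constraint reads $\sum_i x_i=b$. Fix integers $3\le t\le k$ and a predicate $P:\{\pm1\}^k\to\{0,1\}$.\footnote{For $t>k$ only the uniform distribution is $(t-1)$-wise uniform, and there is nothing to prove.} Fix also $A\ge1$, and call an integer $b$ \emph{admissible} if $|b|\le A\sqrt n$ and $b\equiv n\pmod 2$. Consider an instance of CSP$(P^\pm)$ with $m=\Delta n$ constraints, where $\Delta\ge2$ may depend on $n$. It may be drawn from the ordinary random model or from the batched ``random*'' model of \cite{KOS19}; see Section~\ref{sec:prelims}. Both theorems give degree
\begin{equation}\label{eq:D}
 D=\frac{\eta\, n}{\Delta^{2/(t-2)}\log\Delta},
\end{equation}
where $\eta>0$ depends only on the fixed parameters. We assume $D\ge1$, since otherwise no lower bound is being claimed.

\begin{theorem}\label{thm:main1}
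Suppose some $(t-1)$-wise uniform distribution is supported on $P^{-1}(1)$. Then with high probability, for every admissible $b$, there is a degree-$D$ pseudoexpectation that satisfies all the constraints and the identity $\sum_i x_i=b$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $\nu_-,\nu_+$ be $(t-1)$-wise uniform distributions with $\E_{\nu_-}[P]=\beta_-<\beta_+=\E_{\nu_+}[P]$, and fix $\eps>0$. Then with high probability, for every admissible $b$ and every integer $M$ with
\[
 \beta_-+\eps\le M/m\le\beta_+-\eps,
\]
there is a degree-$D$ pseudoexpectation that satisfies the identities $\OBJ(x)=M/m$ and $\sum_i x_i=b$.
\end{theorem}

Taking $t=3$, $\beta_-=\frac18$ and $\beta_+=\frac14$ shows that disproving our opening claim requires degree $\Omega(n)$.

\begin{remark}
Theorem~\ref{thm:main1} is Theorem~1.1 of \cite{KOS19}. Their Theorem~1.2 starts from a $(t-1)$-wise uniform $\nu$ with $\E_\nu[P]=\beta$, and obtains $\OBJ=\beta-\eps_r$ for batch size $r$, where $0<\eps_r\to0$. Here $\beta$ is understood to exceed the uniform mean of $P$, as is assumed in their Section~4. (Some such hypothesis is needed, as $\beta=0$ shows.) To recover their theorem, let $\nu_+=\nu$, let $\nu_-$ be uniform, and put
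\[
 \eps_r=\beta-\frac{\lceil\beta r\rceil-1}{r}\in\Bigl(0,\frac1r\Bigr].
\]
Since $r\mid m$ in the batched model, $M=(\beta-\eps_r)m$ is an integer. For every large $r$, Theorem~\ref{thm:main2} applies to it with $\eps=\eps_r$.
\end{remark}

\begin{remark}
For ordinary random instances, \cite[Section~5.2]{KOS19} requires $m=o(n^{3/2})$ and obtains a value that depends on the instance. Theorem~\ref{thm:main2} has neither restriction. On the other hand, our compactness argument gives no explicit group size, so the dependence of $\eta$ on $\eps$ is not explicit. We do not revisit the applications to Min- and Max-Bisection in \cite{KOS19}.
\end{remark}

\subsection*{Organization of this paper}
Section~\ref{sec:prelims} fixes definitions. Section~\ref{sec:weight} proves Theorem~\ref{thm:main1}, with a union bound deferred to Appendix~\ref{app:expansion}. Section~\ref{sec:local} finds the local distributions, and Section~\ref{sec:objective} deduces Theorem~\ref{thm:main2}. The only outside facts we use are the separating hyperplane theorem and the convergence of moments in the central limit theorem.

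\section{Preliminaries}\label{sec:prelims}

Logarithms are base $2$. We write $\chi_S$ for the product of the variables in $S$. Unless another distribution is indicated, $\E$ is the uniform average over the cube.

\paragraph{CSPs.}
An instance of CSP$(P^\pm)$ is a list of $m$ constraints, each applying $P$ to $k$ literals $\pm x_i$. The fraction of constraints satisfied by $x$ is $\OBJ(x)$.

\paragraph{Distributional CSPs.}
A distribution on a cube is \emph{$(t-1)$-wise uniform} if $\chi_I$ has mean zero under it whenever $1\le|I|\le t-1$. Equivalently, its density with respect to the uniform distribution has the form $1+\sum_{|I|\ge t}\alpha_I\chi_I$. A \emph{distributional constraint} $a$ consists of $k_a$ \emph{slots}, where $t\le k_a\le K$ for a fixed bound $K$, and a $(t-1)$-wise uniform distribution $\mu_a$ on $\{\pm1\}^{k_a}$. Each slot holds a literal or a constant $\pm1$. A variable may appear in several slots.

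\paragraph{Random CSPs.}
In the ordinary model, each constraint independently receives a uniformly random tuple of $k$ distinct variables and random signs. In the random* model, the constraints come in independent batches of a constant size $r$ dividing $m$. Each batch receives a uniformly random tuple of $rk$ distinct variables and one common sign pattern. For large $n$, both models have the following property, and we use nothing else about them:
\begin{quote}
\emph{(Spread)} Go through all the slots in order. Given the variables in the earlier slots, the next slot receives any particular $x_i$ with probability at most $2/n$.
\end{quote}
In particular, the signs may be arbitrary.

\paragraph{SOS.}
A \emph{degree-$D$ pseudoexpectation} is a linear functional $\pE$ on the real functions on $\{\pm1\}^n$ with $\pE[1]=1$ and $\pE[p^2]\ge0$ whenever $\deg p\le D/2$. We say it \emph{satisfies the identity} $Q=0$ if $\pE[QR]=0$ whenever $\deg R\le D$. This is a little stronger than the usual requirement. Taking $R=Q$ gives the ``pseudovariance zero'' property of \cite{KOS19} whenever $\deg Q\le D$. A sum of satisfied identities is satisfied. Finally, $\pE$ \emph{weakly satisfies} a distributional constraint $a$ if it satisfies $f=0$ for every function $f$ of the slot values of $a$ that vanishes on the support of $\mu_a$.

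\section{Random CSPs with Hamming weight constraints}\label{sec:weight}

We first build a pseudoexpectation for any expanding system. We then substitute the weight constraint into a random instance and check that the result expands.

\subsection{A pseudoexpectation from expansion}

Consider a system of distributional constraints on variables $y_1,\dots,y_N$. Let $V_a$ be the set of variables in constraint $a$, let $z_a$ be its number of constant slots, and put
\[
 g_a=2k_a-z_a-t\ \ge0.
\]
Let $w_a(y)\ge0$ be the density of $\mu_a$ evaluated at the slot values of $a$. For a set $C$ of constraints, write
\[
 V(C)=\bigcup_{a\in C}V_a,\qquad g(C)=\sum_{a\in C}g_a,\qquad
 w_C=\prod_{a\in C}w_a,\qquad u_C=\prod_{a\in C}(w_a-1).
\]

\begin{definition}
The system is \emph{$(L,\zeta)$-expanding} if $2|V(C)|-g(C)\ge\zeta|C|$ whenever $|C|\le L$.
\end{definition}

The product of all the densities equals $\sum_J u_J$, summed over all sets $J$ of constraints. We keep only the small sets.

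\begin{theorem}\label{thm:psd}
Let the system be $(2\ell,\zeta)$-expanding, where $\ell\ge1$ and $\zeta>0$. Put $d=\zeta\ell/3$ and
\[
 W=\sum_{|J|\le\ell}u_J,\qquad \pE[p]=\E[Wp].
\]
Then $\pE[1]=1$, and $\pE[p^2]\ge0$ whenever $\deg p\le d$. Moreover, $\pE[fR]=0$ whenever $\deg R\le d-K$ and $f$ is a function of the slot values of some constraint $a$ that vanishes on the support of $\mu_a$.
\end{theorem}

Uniformity enters only through the following count. We write $\E[\,\cdot\mid y_B]$ for the uniform average over the variables outside $B$. A polynomial of negative degree is zero.

\begin{lemma}\label{lem:count}
For any sets $B,T$ of variables and any set $H$ of constraints,
\[
 \deg\E[\chi_Tu_H\mid y_B]\ \le\ |T|+g(H)-2|V(H)\setminus B|.
\]
\end{lemma}

\begin{proof}
Each Fourier term of $w_a-1$ is a multiple of a product of at least $t$ slots, and at least $t-z_a$ of these hold literals. Multiply the term by the square of each literal slot that it omits. This does not change it as a function. It is now a multiple of a formal monomial that contains every variable of $V_a$ and has degree at most $2(k_a-z_a)-(t-z_a)=g_a$.

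Hence $\chi_Tu_H$ is a linear combination of formal monomials of degree at most $|T|+g(H)$, each containing every variable of $V(H)$. Such a monomial survives the averaging only if each variable of $V(H)\setminus B$ occurs in it at least twice, and the averaging removes those occurrences.
\end{proof}

The next lemma is the heart of the proof. It says that every small set $S$ lies in a set $B$ on which $W$ has a nonnegative marginal, and that conditioning on $B$ lowers the degree of every low-degree monomial not already inside $B$.

\begin{lemma}\label{lem:closure}
In the setting of Theorem~\ref{thm:psd}, let $S$ be a set of at most $d$ variables. There is a set $C$ of constraints, containing every $a$ with $V_a\subseteq S$, such that for $B=S\cup V(C)$ and every $T$ with $|T|\le d$,
\begin{equation}\label{eq:key}
 \E[W\chi_T\mid y_B]=w_C\cdot\bigl(\mathbf 1_{T\subseteq B}\,\chi_T+q_T\bigr),
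\end{equation}
where $q_T$ is a polynomial in $y_B$ of degree less than $|T|$. In particular $\E[W\mid y_B]=w_C$. If $S=\emptyset$, then $C=\emptyset$.
\end{lemma}

\begin{proof}
For a set $J$ of constraints put $\delta(J)=2|S\cup V(J)|-g(J)$. Expansion gives $\delta(J)\ge\zeta|J|$ whenever $|J|\le2\ell$. Among the sets of size at most $2\ell$, let $C$ be a largest one that minimizes $\delta$. Then
\[
 \zeta|C|\le\delta(C)\le\delta(\emptyset)=2|S|\le2d,
\]
so $|C|\le\ell$, and $C=\emptyset$ if $S=\emptyset$.

Let $H$ be disjoint from $C$ with $|H|\le\ell$. Then $|C\cup H|\le2\ell$, so by the choice of $C$ the quantity
\[
 \delta(C\cup H)-\delta(C)=2|V(H)\setminus B|-g(H)
\]
is strictly positive unless $H=\emptyset$. Taking $H=\{a\}$ and recalling $g_a\ge0$, we see that $C$ contains every $a$ with $V_a\subseteq S$.

Put $h_H=\E[\chi_Tu_H\mid y_B]$. Lemma~\ref{lem:count} says that
\[
 \deg h_H\le|T|-\bigl(\delta(C\cup H)-\delta(C)\bigr).
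\]
This has two consequences.
\begin{enumerate}
\item[(i)] If $H\ne\emptyset$, then $\deg h_H<|T|$.
\item[(ii)] If $h_H\neq0$, then $\zeta|C\cup H|\le\delta(C\cup H)\le\delta(C)+|T|\le3d$, so $|C\cup H|\le\ell$.
\end{enumerate}
Now split each $J$ in the definition of $W$ into $J'=J\cap C$ and $H=J\setminus C$. Since $u_{J'}$ depends only on $y_B$,
\[
 \E[W\chi_T\mid y_B]=\sum_{\substack{H\cap C=\emptyset\\|H|\le\ell}}h_H
 \sum_{\substack{J'\subseteq C\\|J'|+|H|\le\ell}}u_{J'}.
\]
By (ii), whenever $h_H\ne0$ the inner sum runs over all subsets of $C$, and so equals $w_C$. Finally, $h_\emptyset=\mathbf 1_{T\subseteq B}\,\chi_T$, and by (i) the other $h_H$ add up to a polynomial $q_T$ of degree less than $|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Lemma~\ref{lem:closure} with $S=\emptyset$ gives $\E[W]=1$.

For the last assertion it suffices to take $R=\chi_T$ with $|T|\le d-K$. Apply the lemma to $S=T\cup V_a$. Then $a\in C$ and $fw_a=0$, so $\pE[f\chi_T]=\E[w_Cf\chi_T]=0$.

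For positivity, fix a total order $\prec$ on the sets of at most $d$ variables in which smaller sets come first. For each such $S$, take $C$ and $B$ from the lemma. In the space $L^2(w_C)$ of functions of $y_B$, project $\chi_S$ orthogonally onto the span of the $\chi_T$ with $T\subseteq B$ and $T\prec S$. Subtracting the projection gives a polynomial
\[
 p_S\in\chi_S+\operatorname{span}\{\chi_T:T\subseteq B,\ T\prec S\}
\]
that is orthogonal to this span. Since $p_S$ depends only on $y_B$, we have $\pE[p_S^2]=\E[w_Cp_S^2]\ge0$. For \emph{any} $T\prec S$, equation \eqref{eq:key} gives
\[
 \pE[p_S\chi_T]=\E\bigl[w_C\,p_S\,(\mathbf 1_{T\subseteq B}\,\chi_T+q_T)\bigr]=0,
\]
because every monomial in the parentheses lies inside $B$ and precedes $S$. Hence $\pE[p_Sp_T]=0$ for $T\prec S$. The $p_S$ are unitriangular in the monomials, so they form a basis of the polynomials of degree at most $d$. Writing $p=\sum_S\alpha_Sp_S$, we get $\pE[p^2]=\sum_S\alpha_S^2\pE[p_S^2]\ge0$.
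\end{proof}

\subsection{Expansion after substitution}

Let $U$ be the largest admissible integer. Given an admissible $b$, set $x_1,\dots,x_U$ to constants $\pm1$ with sum $b$, and set
\begin{equation}\label{eq:sub}
 x_{U+2j-1}=y_j,\qquad x_{U+2j}=-y_j\qquad\bigl(1\le j\le(n-U)/2\bigr).
\end{equation}
Call the resulting assignment $x(y)$. Then $\sum_ix_i(y)=b$ for every $y$. The substitution turns distributional constraints on $x$ into distributional constraints on $y$. Whether the new system expands depends only on which $x_i$ occupies each slot. It does not depend on $b$, the signs or the distributions $\mu_a$.

\begin{lemma}\label{lem:expansion}
There is $\eta_0=\eta_0(K,A)>0$ such that the following holds, with
\[
 L=\frac{\eta_0n}{\Delta^{2/(t-2)}},\qquad \zeta=\frac1{2\log\Delta}.
\]
Take at most $\Delta n$ constraints of prescribed arities between $t$ and $K$, whose slots receive variables $x_i$ by a spread process. After the substitution, the system is $(L,\zeta)$-expanding except with probability at most $2L^{-1/4}$.
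\end{lemma}

The proof is a single union bound, given in Appendix~\ref{app:expansion}.

\subsection{The lower bound with a Hamming weight constraint}

\begin{theorem}\label{thm:dist}
For constraints as in Lemma~\ref{lem:expansion}, the following holds with high probability, with $\eta=\eta(K,A)>0$ in \eqref{eq:D}. For every admissible $b$, and every choice of signs and of $(t-1)$-wise uniform distributions $\mu_a$, some degree-$D$ pseudoexpectation weakly satisfies all the constraints and satisfies $\sum_ix_i=b$.
\end{theorem}

\begin{proof}
Put $\ell=L/2$, $d=\zeta\ell/3$ and $D=d/(K+1)$, which has the form \eqref{eq:D}. Since $D\ge1$, we have $d-K\ge D$, $\ell\ge1$ and $L\ge\log\Delta$. Also $L\ge\eta_0n/\Delta^2$. These two bounds on $L$ force $L\to\infty$, so by Lemma~\ref{lem:expansion} the substituted system is $(2\ell,\zeta)$-expanding with high probability.

In that event, take $W$ from Theorem~\ref{thm:psd} and define $\pE[p]=\E_y[W(y)\,p(x(y))]$. The substitution does not increase degrees, so $\pE$ is a degree-$D$ pseudoexpectation that weakly satisfies every constraint. It satisfies $\sum_ix_i=b$ because $\sum_ix_i(y)-b$ is the zero function.
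\end{proof}

Theorem~\ref{thm:main1} follows at once. Take $K=k$, let every $\mu_a$ be the given distribution on $P^{-1}(1)$, and apply weak satisfaction to $f=1-P$.

\section{Local distributions with an exact count}\label{sec:local}

Let $\cX_{r,s}$ be the set of matrices $X\in\{\pm1\}^{r\times k}$ in which exactly $s$ of the rows $X_1,\dots,X_r$ satisfy $P$.

\begin{theorem}\label{thm:local}
Let $\nu_\pm$ and $\beta_\pm$ be as in Theorem~\ref{thm:main2}, and let $\eps>0$. For all sufficiently large $r$, and every integer $s$ with $\beta_-+\eps\le s/r\le\beta_+-\eps$, some $(t-1)$-wise uniform distribution on $\{\pm1\}^{r\times k}$ is supported on $\cX_{r,s}$.
\end{theorem}

\begin{proof}
Suppose the statement fails along a sequence of pairs $(r,s)$ with $r\to\infty$. Passing to a subsequence, assume $s/r\to\gamma\in(\beta_-,\beta_+)$. Let $\cT=\{T\subseteq[k]:1\le|T|\le t-1\}$, and define $Y(X)\in\R^{\cT}$ by
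\[
 Y_T(X)=\frac1{\sqrt r}\sum_{i=1}^r\chi_T(X_i).
\]
The dimension of $\R^\cT$ does not depend on $r$.

\medskip
\noindent\emph{Step 1: there is a polynomial $f_r$ on $\R^\cT$, of degree at most $t-1$, such that $f_r(Y(X))$ is positive on $\cX_{r,s}$ and has mean zero for uniform $X$.}

By assumption, the origin is not in the convex hull of the vectors $(\chi_I(X))_{1\le|I|\le t-1}$ with $X\in\cX_{r,s}$, where $I$ ranges over sets of entries. A separating hyperplane gives a polynomial $F(X)$ of degree at most $t-1$ that has mean zero and is positive on $\cX_{r,s}$. Averaging $F$ over row permutations preserves these properties. It makes $F$ a linear combination of sums
\[
 \sum_{i_1,\dots,i_j\text{ distinct}}\chi_{T_1}(X_{i_1})\cdots\chi_{T_j}(X_{i_j}),
 \qquad T_1,\dots,T_j\in\cT,\quad |T_1|+\dots+|T_j|\le t-1.
\]
Such a sum equals $r^{j/2}Y_{T_1}\cdots Y_{T_j}$ minus the terms in which some indices coincide. After cancelling squares, those terms form a linear combination of sums of the same kind with smaller $j$ (a constant when $j=0$). By induction on $j$, each sum is a polynomial in $Y$ of degree at most $j\le t-1$. So $F=f_r(Y)$, as required.

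\medskip
\noindent\emph{Step 2: for every $v\in\R^\cT$ there are matrices $X^{(r)}\in\cX_{r,s}$ with $Y(X^{(r)})\to v$.}

Since $\beta_-<\gamma<\beta_+$, we can mix $\nu_-$, $\nu_+$ and a little of the uniform distribution to get a $(t-1)$-wise uniform $\rho$ with full support and $\E_\rho[P]=\gamma$. For $\sigma\in\{\pm1\}^k$ put
\[
 \rho_r(\sigma)=\rho(\sigma)+\frac{2^{-k}}{\sqrt r}\sum_{T\in\cT}v_T\chi_T(\sigma)
 +\lambda_r\bigl(\nu_+(\sigma)-\nu_-(\sigma)\bigr),
\]
where $\lambda_r$ is chosen so that $\sum_\sigma\rho_r(\sigma)P(\sigma)=s/r$. This is possible because $\beta_+\ne\beta_-$, and $\lambda_r\to0$ because $s/r\to\gamma$. So for large $r$, $\rho_r$ is a probability distribution, and $\E_{\rho_r}[\chi_T]=v_T/\sqrt r$ for each $T\in\cT$.

The numbers $r\rho_r(\sigma)$ sum to the integer $s$ over $P^{-1}(1)$ and to $r-s$ over $P^{-1}(0)$. Round each of them up or down, preserving both sums, and let $X^{(r)}$ have that many rows equal to $\sigma$. Then $X^{(r)}\in\cX_{r,s}$ and $|Y_T(X^{(r)})-v_T|\le2^k/\sqrt r$.

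\medskip
\noindent\emph{Step 3: the limit.}

Each $f_r$ is nonzero, since $\cX_{r,s}$ is nonempty. Scale it so that its coefficient vector has length $1$, and pass to a subsequence along which $f_r$ converges to a polynomial $f\ne0$. By Steps 1 and 2,
\[
 f(v)=\lim f_r\bigl(Y(X^{(r)})\bigr)\ge0\qquad\text{for every }v\in\R^\cT.
\]
For uniform $X$, the vector $Y(X)$ is a normalized sum of $r$ independent copies of a bounded vector with mean zero and identity covariance. Each of its mixed moments therefore converges to that of a standard Gaussian vector $G$. Hence $\E[f(G)]=\lim\E[f_r(Y(X))]=0$. But a nonzero, nonnegative polynomial has positive Gaussian mean, a contradiction.
\end{proof}

\section{SOS lower bounds with an exact objective}\label{sec:objective}

Theorem~\ref{thm:dist} allows a variable to recur within a constraint. We can therefore group the constraints of the instance in the order given, whether or not they overlap.

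\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose an integer $r_0\ge2/\eps$ such that Theorem~\ref{thm:local}, with $\eps/2$ in place of $\eps$, holds for all $r\ge r_0$. Split the list of constraints into consecutive groups, each of size between $r_0$ and $2r_0$. Regard each group as one constraint with at most $K=2r_0k$ slots. The slots are still filled by a spread process, so the conclusion of Theorem~\ref{thm:dist} holds with high probability.

Now let $b$ and $M$ be given. To the group consisting of constraints $i+1,\dots,i+r$, assign the target
\[
 s=\lfloor(i+r)M/m\rfloor-\lfloor iM/m\rfloor.
\]
The targets sum to $M$, and $|s/r-M/m|<1/r\le\eps/2$. So Theorem~\ref{thm:local} supplies a $(t-1)$-wise uniform distribution on $\cX_{r,s}$, which we assign to the group's $r\times k$ matrix of literals.

By Theorem~\ref{thm:dist}, some degree-$D$ pseudoexpectation satisfies $\sum_ix_i=b$ and weakly satisfies every group. In particular, for each group it satisfies the identity saying that the number of satisfied constraints equals the target. Adding these identities gives $m\cdot\OBJ(x)=M$.
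\end{proof}

\section{Conclusions}

Both global identities come from one truncated product of densities, applied after substituting variables and grouping constraints. The batched model of \cite{KOS19} turns out to be unnecessary, as its authors expected.

The method has a clear limit. A linear function of the literals in a group cannot be held constant, because pairwise uniformity determines its variance. So Theorem~\ref{thm:local} does not settle the last question of \cite{KOS19}, which asks to prescribe how many 3XOR constraints receive each of the four satisfying assignments.

\appendix
\section{Expansion of the substituted instance}\label{app:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Put
\[
 \Lambda=1+2A+4K,\qquad \Gamma=2e\Lambda^K,\qquad \eta_0=\frac1{4\Gamma^4},\qquad \kappa=\frac{t-2-\zeta}2.
\]
Since $t\ge3$ and $\zeta\le\frac12$, we have $\kappa\ge\frac14$ and $\frac1\kappa\le\frac2{t-2}+4\zeta$. As $\Delta^{4\zeta}=4$, it follows that $(\Gamma\Delta)^{1/\kappa}\le4\Gamma^4\Delta^{2/(t-2)}=n/L$. That is,
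\begin{equation}\label{eq:L}
 \Gamma\Delta\,(L/n)^\kappa\le1.
\end{equation}

Fix a set $C$ of $c$ constraints, where $1\le c\le L\le n$, and go through its slots in order. Give a slot cost $1$ if it holds a constant, cost $2$ if it holds a variable $y_j$ already seen in $C$, and cost $0$ otherwise. Exactly $|V(C)|$ slots have cost $0$, so the definition of $g_a$ gives
\[
 2|V(C)|-g(C)=tc-\cost(C).
\]
Thus $C$ violates expansion exactly when $\cost(C)>(t-\zeta)c$.

Condition on all earlier slots. By spreadness, a slot of $C$ has cost $1$ with probability at most $2U/n\le2A/\sqrt n$. It has cost $2$ with probability at most $4Kc/n$, since at most $Kc$ variables $y_j$ have been seen and each comes from two of the $x_i$. So with $\lambda=\sqrt{n/c}\ge1$, the conditional expectation of $\lambda^{\text{cost of the slot}}$ is at most
\[
 1+\frac{2A}{\sqrt c}+4K\le\Lambda.
\]
Hence $\E[\lambda^{\cost(C)}]\le\Lambda^{Kc}$. By Markov's inequality, $C$ violates expansion with probability at most $\Lambda^{Kc}(c/n)^{(t-\zeta)c/2}$.

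There are at most $(e\Delta n/c)^c$ sets of size $c$. By \eqref{eq:L}, the total failure probability is at most
\[
 \sum_{1\le c\le L}\Bigl(\tfrac12\,\Gamma\Delta\,(c/n)^\kappa\Bigr)^c
 \le\sum_{1\le c\le L}2^{-c}(c/L)^{1/4}\le2L^{-1/4}.\qedhere
\]
\end{proof}

\end{document}
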